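\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\FN}{\mathcal F^N}
\newcommand{\dq}{\mathfrak q}

\title[Moduli of Nikulin surfaces]{Uniruledness and Kodaira dimension of the moduli of Nikulin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\small Introduction}

This paper decides, for every genus $g$ but three, whether the moduli space of Nikulin surfaces of genus $g$ is uniruled. The ground field is $\mathbb C$.

A Nikulin surface of genus $g$ is a K3 surface with a primitive, big and nef class $h$ of square $2g-2$, and with eight disjoint smooth rational curves $N_1,\dots,N_8$ orthogonal to $h$ whose sum is $2M$ for some class $M$. We consider those of \emph{standard type}, for which $h$, $M$ and the $N_j$ generate a primitive sublattice of the Picard group. They have an irreducible moduli space $\FN_g$ of dimension $11$.

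Farkas and Verra proved that $\FN_g$ is unirational for $g\le7$, \cite{FV,FV1}. Verra proved that $\FN_8$ is rational and pointed out that the Kodaira dimension was unknown for all $g\ge9$, \cite{V}. For the non standard components in low genus see \cite{KLV}. Our main result is the following.

\medskip\noindent THEOREM I. {\it Let $g\ne29,30,36$. Then $\FN_g$ is uniruled if and only if $g\le24$ or $g\in\{26,28,32\}$.}\medskip

Thus $25$ is the first genus for which $\FN_g$ is not uniruled, and uniruledness reappears at least three times after it. The ``only if'' part has a more precise form.

\medskip\noindent THEOREM II. {\it The Kodaira dimension of $\FN_g$ is non negative for $g\in\{25,27,31,33,34,35\}$ and for $g\ge37$. Moreover $\FN_g$ is of general type for $g\in\{31,37,39,41,43,45,46,47,49\}$ and for $g\ge51$.}\medskip

Here is an outline of the proofs. The uniruledness comes from the geometry of genus $8$. In \cite{V} a general Nikulin surface of genus $8$ is realized as a quadratic section of the quintic Del Pezzo threefold $T$ through a special rational sextic $A$, and the other such sections are again Nikulin surfaces. Suppose that we require the quadrics to contain some further curves. We obtain pencils and nets of Nikulin surfaces of higher Picard number, and these carry polarizations of many genera $g$. Their moduli sweep out Noether--Lefschetz loci of codimension one and two in $\FN_g$.

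We show that a pluricanonical form of $\FN_g$ must vanish along these loci with a definite multiplicity. On the other hand its weight as a modular form fixes the degree of its zero divisor, while Siegel's formula gives the degrees of the Noether--Lefschetz divisors. For the genera listed in Theorem I there are too many zeros.

For Theorem II we restrict a Borcherds product of weight $8$ and level $2$ to the period domain of $\FN_g$. This reduces the problem to one about the root system $F_4+F_4$. The two methods are independent, and together they leave only three values of $g$.

Several of the ideas have precedents. Proving uniruledness through the degree of the branch divisor goes back to Gritsenko and Hulek, \cite{GH}, and was combined with Eisenstein series in \cite{BBFW,Ba}. With our estimates that argument alone reaches $g\le11$. Using pencils to force a divisor to contain a special locus is familiar from the moduli of curves, \cite{FP}. The proof of Theorem II follows the quasi-pullback method of Gritsenko, Hulek and Sankaran, \cite{GHS}, with a different Borcherds product. A similar match between projective models and Borcherds products was observed by Ma for pointed K3 surfaces, \cite{Ma1}.

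We do not know whether $\FN_{29}$, $\FN_{30}$ and $\FN_{36}$ are uniruled. Nor do we determine the exact Kodaira dimension in the eleven genera where Theorem II only shows that it is non negative.

\section{\small Notations and preliminary results}

We set $d:=g-1$. Let $\mathbf N$ be the Nikulin lattice, generated by $N_1,\dots,N_8$ and $M$. Its orthogonal complement in the K3 lattice is
$$\Lambda\cong U^3\oplus\mathbf N\cong U(2)^3\oplus E_8(-1),$$
cfr.\ \cite{vGS,N}. The group $\Lambda^\vee/\Lambda\cong\mathbf N^\vee/\mathbf N$ consists of the even subsets of $\{1,\dots,8\}$ modulo complements, and its orthogonal group is $S_8$. The $28$ pairs are the classes of the vectors of odd square, and we call them \emph{odd classes}. There are $35$ other non zero classes. A fixed odd class pairs integrally with $16$ odd classes, itself included, and half-integrally with the other $12$.

Let $P$ be a primitive sublattice of $\Lambda^\vee$ of signature $(1,\rho-1)$. We put $\Lambda_P:=\Lambda\cap P^\perp$, and we denote by $\D_P$ its period domain, which has dimension $12-\rho$. The map $\Lambda\to\Hom(P,\Z)$ is onto, and orthogonal projection identifies $\Lambda^\vee/P$ with $\Lambda_P^\vee$. Hence $|\det\Lambda_P|=64\,|\det P|$. The Picard group of a K3 surface with very general period in $\D_P$ consists of the classes
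\begin{equation}\label{pic}
y-\tfrac12\textstyle\sum a_jN_j,\qquad y\in P,\ a_j\in\Z,
\end{equation}
such that $\{j: a_j\text{ is odd}\}$ represents the class of $y$.

We fix a primitive vector $h$ of square $2d$ in a summand $U$ of $\Lambda$. Then $\Lambda_h=U^2\oplus\mathbf N\oplus\Z h'$ with $h'^2=-2d$. Let $G\subset O^+(\Lambda_h)$ be the group of the isometries which extend to $\Lambda$ fixing $h$, that is, which fix $h'/2d$ modulo $\Lambda_h$. Permuting the $N_j$, one extends these to the K3 lattice. So by the Torelli theorem $\FN_g$ is birational to
$$X:=\D_h/G.$$
A \emph{root} is a vector of square $-2$ in $\Lambda$ or of square $-1$ in $\Lambda^\vee$. The reflections in the roots orthogonal to $h$ are exactly the reflections contained in $G$.

A modular form of weight $k$ is viewed as a function, homogeneous of degree $-k$, on the cone over the period domain. It is a section of $\lambda^k$, where $\lambda$ is the Hodge bundle. Let $Z$ be a divisor on a domain $\D$ of dimension $n$, invariant under a neat arithmetic group $\Gamma$. We put
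$$\deg Z:=\int_{Z/\Gamma}c_1(\lambda)^{n-1}\Big/\int_{\D/\Gamma}c_1(\lambda)^n.$$
This does not depend on $\Gamma$. For $n\ge3$ the divisor of a modular form of weight $k$ has degree $k$.

Now assume that $P$ contains $h$ and has rank $\rho\le2$, and that the odd part of its discriminant group is cyclic. A \emph{family} over $P$ is the set $\mathcal Y$ of all $y\in\Lambda^\vee$ with a given class in $\Lambda^\vee/\Lambda$, given products with $P$ and given square, such that $P+\Z y$ is primitive in $\Lambda^\vee$. We assume that the products and the square are compatible with the class, modulo $\Z$ and $2\Z$ respectively, and that $P+\Z y$ has signature $(1,\rho)$. We write $\Delta:=|\det(P+\Z y)|$. The degree of $\mathcal Y$ is the degree of $\sum_{y\in\mathcal Y}y^\perp$ on $\D_P$. Finally we set
$$\psi(\Delta):=\frac{47.13}{\sqrt d}\Big(\frac\Delta{4d}\Big)^{11/2},\qquad
\varphi_q(\Delta):=\frac{63.8}{\sqrt q}\Big(\frac\Delta{2q}\Big)^5.$$

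\begin{lemma}\label{degree}
The degree of $\mathcal Y$ is at least $\epsilon\,\psi(\Delta)$ if $P=\Z h$, and at least $\epsilon\,\varphi_q(\Delta)$ if $P$ has rank two and determinant $-q$. Here one can take
\begin{itemize}
\item[$\circ$] $\epsilon=1$ if $y\notin\Lambda+P$;
\item[$\circ$] $\epsilon=3/4$ if $y\in\Lambda$;
\item[$\circ$] $\epsilon=7/8$ if $y\in\Lambda$ and $P\cap\Lambda=\Z h+2P$;
\item[$\circ$] $\epsilon=1$ if, in the previous case, $d$ is even and $h\cdot y$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
The projections of the vectors of $\mathcal Y$ are the primitive vectors of $\Lambda_P^\vee$ which lie in a fixed coset of $\Lambda_P$ and have square $-2t$, where $2t=\Delta/|\det P|$. Put $\kappa=7-\rho/2$. By Siegel's formula, cfr.\ \cite{BK,BKs,Ku}, the degree is
$$\frac{(2\pi)^\kappa\,t^{\kappa-1}}{\Gamma(\kappa)\,|\det\Lambda_P|^{1/2}}\prod_p\delta_p,$$
where $\delta_p$ is the $p$-adic density of these vectors. The formula is usually stated without the primitivity condition, and our version follows by M\"obius inversion. By Hensel's lemma $\delta_p$ is bounded below by the normalized number of smooth solutions modulo $p$, and the lifts of such solutions are primitive.

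For $p$ odd, $\Lambda_P\otimes\Z_p$ has a unimodular summand of rank $11$. Modulo $p$ it takes each value on at least $p^{10}-p^5$ non zero vectors. So the odd primes contribute at least $\prod_{p>2}(1-p^{-5})>0.9954$. This gives the two constants, and it remains to prove $\delta_2\ge\epsilon$.

Let $y\notin\Lambda+P$. Then there is $\tau\in\Lambda_P\cap2\Lambda^\vee$ with $y\cdot\tau$ odd. For every $y'\in y+\Lambda_P$ the polynomial $j\mapsto(y'+j\tau)^2/2-y'^2/2$ has odd linear coefficient and even quadratic coefficient. Hence $\delta_2=1$.

Let $y\in\Lambda$. The space $V=\Lambda/2\Lambda^\vee\cong E_8/2E_8$, with the form $z^2/2$, is split of dimension $8$ over $\mathbb F_2$. The image $W$ of $\Lambda_P$ in $V$ is the orthogonal of the image of $P\cap\Lambda$. Consider the vectors $z\in y+W$ on which the form has the prescribed value and which are not orthogonal to $W$. Then $\delta_2$ is at least twice their proportion in $y+W$.

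The space $W$ always contains a split space of dimension $4$, in which each value is taken by at least $6$ non zero vectors. If $W=h^\perp$ it contains a split space of dimension $6$, in which each value is taken by at least $28$ non zero vectors. This gives $3/4$ and $7/8$. In the last case $h\in W$, the product $z\cdot h$ is never zero, and translation by $h$ exchanges the two values of the form.
\end{proof}

\section{\small Special Nikulin surfaces of genus 8}

\begin{definition}
A primitive sublattice $P\subset\Lambda^\vee$ is \emph{admissible} in the following two cases.
\begin{enumerate}
\item $P$ has a basis $L\in\Lambda$, $e\notin\Lambda$ with $L^2=14$, and $(e^2,L\cdot e)$ is one of $(-1,3)$, $(-1,5)$, $(-1,6)$, $(-1,7)$, $(0,7)$.
\item $P$ has a basis $L,c\in\Lambda$, $e\notin\Lambda$ with $L^2=14$, $e^2=-1$, and the other products are given by a row of the next table.
\end{enumerate}
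\end{definition}
$$\begin{array}{c|cccc|l}
\det P&L\cdot e&L\cdot c&e\cdot c&c^2&(\dq(y),L\cdot y)\text{ with }\dq(y)\le37\\ \hline
41&3&5&1&0&(23,3),\ (25,5)\\
46&4&4&3&-2&(22,6),\ (30,4)\\
49&3&7&3&0&(23,3),\ (30,4)\\
54&3&4&2&-2&(23,3),\ (35,7)\\
66&4&2&1&-2&(30,4),\ (32,2)
\end{array}$$
Here $\dq(y):=(L\cdot y)^2-14y^2$, a positive definite form on $P/\Z L$. The last column lists its short non zero vectors up to sign, with $L\cdot y$ taken modulo $14$. In rank two $\dq(e)$ is $23,39,50,63$ or $49$. So in all cases
\begin{equation}\label{min}
\dq(y)\ge22\quad\text{and}\quad\dq(y)\ne28\qquad\text{for }y\in P\setminus\Z L.
\end{equation}
The admissible lattices of rank three can be recognized as follows.

\begin{lemma}\label{recognize}
Let $P\subset\Lambda^\vee$ be primitive, integral and odd of signature $(1,2)$, and let $P\cap\Lambda$ be its even sublattice. Suppose that $P$ contains a binary lattice of determinant $-q$. Then $P$ is admissible in each of these cases:
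$$\begin{array}{c|ccccc}
\det P&41&46&49&54&66\\ \hline
&(\frac q{41})=1&(\frac q{23})=-1&(\frac q7)=1&(\frac q3)=-1&(\frac q3)=(\frac q{11})=-1
\end{array}$$
\end{lemma}

\begin{proof}
The lattices of the definition satisfy these conditions: take the span of $L,c$ in the last case and of $L,e$ in the others. Since $4\nmid\det P$, the conditions determine the discriminant bilinear form, hence the genus, \cite[\S1.16]{N}. An indefinite ternary lattice with $|\det|<128$ is unique in its genus, \cite[Ch.~15]{CS}.
\end{proof}

For the rest of this section $P$ is admissible of rank $\rho$, and $S$ is a K3 surface with very general period in $\D_P$. By \eqref{pic} and \eqref{min} the only classes of square $-2$ orthogonal to $L$ are the $\pm N_j$. So we can mark $S$ in such a way that $L$ is nef and the $N_j$ are smooth rational curves. Then $(S,L)$ is a Nikulin surface of genus $8$. As in \cite{V} we put
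$$H:=L-M,\qquad A:=L-2M.$$
We first check that Verra's projective model survives on $S$.

\begin{proposition}\label{model}
The class $H$ embeds $S$ as a quadratic section of the smooth quintic Del Pezzo threefold $T\subset\mathbf P^6$. The class $A$ is that of a rational normal sextic, and the $N_j$ are bisecant lines to it.
\end{proposition}

\begin{proof}
Let $D$ be a class as in \eqref{pic}, and put $t=\frac12\sum a_j$, $\nu=\frac12\sum a_j^2$, $i=H\cdot D$. Then $L\cdot y=i+t$, $A\cdot D=i-t$ and
$$\dq(y)=(i+t)^2-14(D^2+\nu),\qquad\nu\ge\max\{|t|,\ 3t-8,\ t^2/4\}.$$
We claim that none of the following cases occurs.
\begin{itemize}
\item[$\circ$] $D^2=0$ and $1\le i\le4$. Here the formula gives $\dq(y)\le16$.
\item[$\circ$] $D^2=2$ and $i=5$. Here $\dq(y)\le7$.
\item[$\circ$] $D$ is a smooth rational curve and $i\le0$. Here $0<i+t\le t$, so $\dq(y)\le15$.
\item[$\circ$] $D$ is a smooth rational curve, $1\le i\le5$ and $A\cdot D<0$. Here $t\ge2$ and $i+t\le\min\{2t-1,t+5\}$. For $t=2,3,4,5,6$ we get $\dq(y)\le9,11,21,11,9$, and for $t\ge7$ we get $\dq(y)<1$.
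\end{itemize}
In each case \eqref{min} implies $y=bL$ with $b\in\Z$. If $b\ne0$, then $D^2\ge-2$ gives $|t|\le8|b|$. So $i\ge6$ when $b>0$, while $i\le-6$ and $D$ is not effective when $b<0$. If $b=0$ then $D\in\mathbf N$. None of these possibilities fits the four cases, and the claim follows.

Since $H^2=10$ and $H\cdot L>0$, the class $H$ is ample. By Mukai's theory, an ample polarization of genus $6$ with no class as in the first two cases embeds $S$ as a quadratic section of $T$; see \cite{GLT} for this precise form. The class $A$ has square $-2$ and degree $6$, so it is effective. It is integral because the fourth case does not occur. It spans $\mathbf P^6$ because $H-A=M$ is not effective. Finally $H\cdot N_j=1$ and $A\cdot N_j=2$.
\end{proof}

Let $I\subset\{1,\dots,8\}$ represent the class of $e$, with $|I|=2$ if $e^2=-1$ and $|I|=4$ if $e^2=0$. We put $c=0$ if $\rho=2$, and
$$N_I:=\sum_{j\in I}N_j,\qquad E:=e-\tfrac12N_I,\qquad E':=L-e-c-\tfrac12N_I.$$
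Then $L=E+E'+c+N_I$. The classes $E$, $E'$, and $c$ if $\rho=3$, have square at least $-2$ and positive degree, so they are effective. We choose effective divisors in these classes and define
$$Z:=\begin{cases}E+N_I&\text{if }\rho=2,\\ E+c+N_I&\text{if }\rho=3,\ c^2=-2,\\ E+E'+N_I&\text{if }\rho=3,\ c^2=0.\end{cases}$$
If $\rho=3$ then $(L-Z)^2=0$. So $h^0(L-Z)\ge\rho-1$ in all cases. Since $2H-A=L$, we obtain
\begin{equation}\label{sections}
h^0(T,\mathcal I_{A+Z}(2))\ge\rho.
\end{equation}

\begin{lemma}\label{curve}
Assume $e^2=-1$. Let $C=c$ if $L\cdot e=4$, and $C=E$ otherwise. Then $C$ is a smooth rational curve.
\end{lemma}

\begin{proof}
There is no $y\in P$ with $y^2\ge-2$ and $0<L\cdot y<L\cdot C$. Indeed, for $\rho=3$ such a vector has $\dq(y)\le37$ and is excluded by the table. For $\rho=2$ it has $\dq(y)\le64$, so that $y\equiv\pm e$ modulo $L$, which is also impossible.

Therefore $C$ is the sum of one integral curve $C_0$ and of some of the $N_j$. Subtracting any of these from $C$ lowers its square. Since $C^2=-2\le C_0^2$, we have $C=C_0$.
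\end{proof}

\begin{lemma}\label{KS}
Let $Q'\in H^0(T,\mathcal I_{A+Z}(2))$ be non zero on $S$. Then the first order deformation of $S$ defined by $Q'$ is not trivial.
\end{lemma}

\begin{proof}
Suppose that it is trivial. Then $Q'|_S$ is the normal component of a section $\xi$ of $\mathcal T_T|_S$. Since $H^1(\mathcal T_T(-2))=H^{2,1}(T)=0$, this section extends to a non zero vector field on $T$, which is induced by a vector field on $\mathbf P^6$.

Along $A+Z$ the field $\xi$ is tangent to $S$. Hence it is tangent to each smooth rational component of $A+Z$, because these have negative normal bundle in $S$. It therefore vanishes wherever two such components meet. It is not identically zero on the rational normal curve $A$, so it has at most two zeros there. The lines $N_j$, $j\in I$, are disjoint and meet $A$. This excludes $|I|=4$.

So let $I=\{1,2\}$. Then $N_j$ is the tangent line to $A$ at a point $p_j$, and $p_1,p_2$ are the zeros of $\xi$ on $A$. The curve $C$ of Lemma \ref{curve} can meet $A$ only at these two points. This is absurd if $C=c$, since $c\cdot A>0$ and $c\cdot N_j=0$.

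If $C=E$ then $C\cdot N_j=1$, so $C$ is transversal to $A$. Hence $L\cdot e-2=C\cdot A\le2$, which leaves only $L\cdot e=3$. Then $C$ is a conic through exactly one of the two points, say $p_1$. Now $\xi$ generates a torus acting with weights $0,\dots,6$ on coordinate points $o_0=p_1,o_1,\dots,o_6=p_2$, and $N_2$ is the line through $o_5$ and $o_6$. So the fixed points of the invariant conic $C$ are $o_0$ and $o_5$. But the weights at the two fixed points of an invariant smooth conic differ by an even number: a contradiction.
\end{proof}

\begin{proposition}\label{family}
There is a family of quadratic sections of $T$ parametrized by
$$\mathcal P=B\times\mathbf P^{\rho-1},$$
with $B$ a ball, which is linear on each $\mathbf P^{\rho-1}$ and has the following properties. The periods of its smooth members lie in $\D_P$, the period map to $\D_P$ is generically a local isomorphism, and the monodromy preserves $\Lambda$ and fixes $P$ pointwise.
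\end{proposition}

\begin{proof}
We first show that the classes $N_j$ remain algebraic on the members of $|\mathcal I_A(2)|$ near $S$. Deform $A\subset S$ inside $T$ to a pair $A_b\subset S_b$, where $S_b$ is a general Nikulin surface of genus $8$. By \cite[\S\S6--7]{V} there is a scroll of bisecant lines to $A_b$ which cuts the eight lines on $S_b$, and also eight disjoint lines on every nearby member of $|\mathcal I_{A_b}(2)|$. So the periods of these members are orthogonal to $\mathbf N$. The linear systems have constant dimension $9$, hence the same holds in the limit.

Now let the period of $S$ vary in a small ball $B'\subset\D_P$. As the period is very general, the line bundles involved have constant $h^0$ on $B'$. So the embedding in $T$, the curve $A$ and the summands of $Z$ deform with $S$. By \eqref{sections} we can choose, holomorphically in $b\in B'$, a linear system $\mathbf P^{\rho-1}\subset|\mathcal I_{A_b+Z_b}(2)|$ containing $S_b$.

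The class $H$ and the classes of $A$ and of the summands of $Z$ are algebraic on all smooth members, and are monodromy invariant. Their rational span contains $P$. Hence the periods lie in $\D_P$ and the monodromy fixes $P$. The monodromy also preserves the Picard lattice of the very general member, so it preserves the set $\{\pm N_j\}$ and the lattice $\Lambda$.

By Lemma \ref{KS} and the local Torelli theorem, the period map of the central $\mathbf P^{\rho-1}$ is an immersion at $S$. We take for $B$ a slice of $B'$ of complementary dimension which is transversal to its image.
\end{proof}

\section{\small Linear systems and pluricanonical forms}

Let $\tilde X$ be a resolution of the Baily--Borel compactification $X^*$ of $X$. Let $m,a>0$, with $a$ so divisible that $\lambda^a$ is a very ample line bundle on $X^*$. Suppose that $\theta$ is a non zero section of $K_{\tilde X}^m\otimes\lambda^a$.

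Let $\omega(z_1,\dots,z_n)$ be a holomorphic map to the cone over a period domain of dimension $n$. We put
$$J(\omega):=\det(\omega',\omega,\partial_1\omega,\dots,\partial_n\omega)\,dz_1\wedge\dots\wedge dz_n,$$
where $\omega'$ is any vector with $\omega\cdot\omega'=1$. This form is independent of $\omega'$ and homogeneous of degree $n$ in $\omega$. The pull-back of $\theta$ to $\D_h$ is $F(\omega)J(\omega)^m$, where $F$ is a modular form of weight
$$k=11m+a.$$
The map $\D_h\to X$ is ramified along $r^\perp$ for each root $r$ orthogonal to $h$. Hence $F$ vanishes there to order at least $m$. The next theorem provides further zeros.

\begin{theorem}\label{forced}
Let $P$ be an admissible lattice containing $h$. Then the multiplicity of $F$ along $\D_P$ is at least $12m-k$.
\end{theorem}

\begin{proof}
Let $\ell$ be this multiplicity, and let $n=12-\rho$. Let $\mathfrak u$ be the orthogonal complement of $h$ in $P\otimes\mathbb C$. Take $\omega$ in the cone over $\D_P$ and an isotropic $\omega'\in\Lambda_P\otimes\mathbb C$ with $\omega\cdot\omega'=1$. For small $u\in\mathfrak u$ the vector
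$$\omega_u:=\omega+u-\tfrac12u^2\,\omega'$$
lies in the cone over $\D_h$. The lowest order term $F_\ell(\omega;u)$ of $F(\omega_u)$ has degree $\ell$ in $u$. It is independent of $\omega'$ and homogeneous of degree $-k-\ell$ in $\omega$. We fix $u_0$ such that $F_\ell(\,\cdot\,;u_0)\ne0$.

Consider the family of Proposition \ref{family}. To the equation $Q$ of a smooth member we attach the period $\omega$ of $\operatorname{Res}(\Omega/Q)$, where $\Omega$ generates $K_T(2)$. The monodromy lies in $G$ and fixes $\mathfrak u$. Hence
$$\sigma:=F_\ell(\omega;u_0)\,J(\omega)^m$$
is a non zero section of $K_{\mathcal P}^m\otimes\mathcal O(k+\ell-nm)$ over the locus of smooth members. We claim that $\sigma$ extends holomorphically to $\mathcal P$. Restricting it to a general $\mathbf P^{\rho-1}$ then gives $k+\ell-nm\ge\rho m$, which is the theorem.

It suffices to extend $\sigma$ at a general point of each divisorial component of the discriminant. We take a small polydisc there, in which the discriminant is $\{z_1=0\}$, and we let $\gamma$ be the local monodromy. The differential $dQ$ is bounded and the surfaces have constant area. So $\omega\cdot\bar\omega=\int|\operatorname{Res}(\Omega/Q)|^2$ is bounded below by a positive constant.

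The closure of $\D_P$ is homeomorphic to a closed ball. By Brouwer's theorem $\gamma$ fixes a point $[\zeta]$ of it. For every $[\omega]\in\D_P$ we have $\omega\cdot\bar\zeta\ne0$ and $|\omega\cdot\zeta|\le|\omega\cdot\bar\zeta|$. Indeed, the inequality says that the real planes of $\omega$ and $\zeta$ are coherently oriented, and the two products cannot both vanish because $\zeta\cdot\bar\zeta\ge0$. We choose
$$\omega':=\bar\zeta/(\omega\cdot\bar\zeta).$$
Then $\omega_u$ has monodromy $\gamma$, and $\omega_u\cdot\bar\omega_u\ge\omega\cdot\bar\omega-2|u\cdot\bar u|$. For $u$ in a fixed small polydisc this is bounded below by a positive constant. So $(z,u)\mapsto[\omega_u]$ defines a locally liftable map to $X$ from the complement of $\{z_1=0\}$ in a polydisc of dimension $11$. By Borel's theorem, \cite{Bo}, it extends to a holomorphic map from the polydisc to $X^*$, and hence to a meromorphic map to $\tilde X$.

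Let $\Psi$ be a section of $\lambda^a$ which does not vanish at the image of the origin. Over a neighbourhood of that point $\theta/\Psi$ is a regular pluricanonical form on $\tilde X$, so its pull-back is holomorphic near the origin. The Petersson norm of $\Psi$ has logarithmic growth, and $\omega_u\cdot\bar\omega_u$ is bounded below. So the function $\Psi(\omega_u)$ has logarithmic growth, and it is holomorphic as well.

Therefore $F(\omega_u)J(\omega_u)^m$ is holomorphic near the origin. Up to a constant, its lowest order term in $u$ is $F_\ell(\omega;u)(J(\omega)\wedge du)^m$. This proves the claim.
\end{proof}

\section{\small The uniruledness of $\FN_g$}

\begin{theorem}\label{uniruled}
The variety $X$ is uniruled for $d\le23$ and for $d=25,27,31$.
\end{theorem}

The proof occupies this section. Assume that $X$ is not uniruled. Then $K_{\tilde X}$ is pseudoeffective by \cite{BDPP}. Since $\lambda$ is big, there is a form $F$ as in the previous section with
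$$w:=k/m<11.001.$$
From now on all orders of vanishing are divided by $m$. So $F$ has order at least $1$ along the roots, and at least $12-w$ along $\D_P$ for every admissible $P\ni h$. We derive a contradiction in four steps.

\medskip\noindent\emph{Case (1): $d\le10$.} The roots orthogonal to $h$ include one family over $\Z h$ with $\Delta=4d$ and $28$ families with $\Delta=2d$. Each hyperplane is counted twice. By Lemma \ref{degree} their union has degree at least
$$\tfrac7{16}\psi(4d)+14\psi(2d)>35.1/\sqrt d.$$
For $d\le10$ this exceeds $11.09$, while the divisor of $F$ has degree $w$.

\medskip\noindent\emph{Case (2): $d=11,15,17,19,21,23,25,27,31$.} If $e^2=-1$, an admissible lattice of rank two is an orthogonal sum $\Z e\oplus\Z f$ with $f^2=q\in\{23,39,50,63\}$. The next table exhibits a primitive vector $\alpha f+\beta e$ of square $2d$ in it.
$$\begin{array}{c|cccccccc}
d&11&15&17&19&23&25&27&31\\ \hline
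q&23&39&50&63&50&50&63&63\\
(\alpha,\beta)&(1,1)&(1,3)&(1,4)&(1,5)&(1,2)&(3,20)&(1,3)&(1,1)\\
28\psi(q)\ge&11&31&58&107&9.6&5.8&13&5.7
\end{array}$$
We complete this vector to a basis by $y=e$, or by $y=f+7e$ if $d=25$. The values of $h\cdot y$ and $y^2$ read off from this model define $28$ families over $\Z h$, one for each odd class, for which $\Z h+\Z y$ is admissible. For $d=21$ we use the model $e^2=0$, $L\cdot e=7$, $h=L+2e$, $y=e$. It defines $35$ families, and $35\psi(49)>18$.

In all cases $h\cdot y\not\equiv0$ modulo $d$, so distinct vectors $y$ give distinct hyperplanes, none of which is orthogonal to a root. Adding the roots we obtain $w\ge6.3+5.7(12-w)$, which is false.

\medskip\noindent\emph{Case (3): $d=12,13,14,16,18,20$.} Here we count zeros on a divisor. For $j$ as in the table below, consider all primitive lattices $P=\Z h+\Z x$ with $x^2=-1$ and $h\cdot x=j$. Their determinant is $-q$, where $q=2d+j^2$. We choose $P$ among them so that the order $\mu$ of $F$ along $\D_P$ is minimal. Dividing $F$ by the corresponding power of a linear equation of $\D_P$ and restricting, we obtain a non zero modular form $F_P$ on $\D_P$. Its divisor has degree $w+\mu$, and we know three kinds of zeros.

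(a) The roots $r$ orthogonal to $h$ give zeros of order at least $1$. For $(r^2,x\cdot r)=(-2,0),(-2,1),(-1,0),(-1,\frac12)$ they form $1,1,16,12$ families respectively, and the hyperplanes with $x\cdot r=0$ are counted twice. By Lemma \ref{degree} they contribute at least
$$R:=\tfrac7{16}\varphi_q(2q)+\tfrac78\varphi_q(2q-2d)+8\varphi_q(q)+12\varphi_q(q-d/2).$$
For the roots in the class of $x$ we have applied the lemma to $y=r+x$, using that $d$ is even and $h\cdot x$ is odd. For $d=13$ we discard these roots and replace the coefficient $8$ by $15/2$.

(b) The vectors $x'$ with $x'^2=-1$, $h\cdot x'=j$, $x\cdot x'=0$ give zeros of order at least $\mu$. Those outside the class of $x$ form $15$ families, of total degree at least $\Sigma:=15\varphi_q(2q-2d)$. The hyperplanes in (a) and (b) are distinct in $\D_h$, so their contributions add.

(c) Each admissible $P'=P+\Z y$ gives a zero of order at least $12-w-\mu$, by Theorem \ref{forced}. For each $\Delta$ in the table there is a family of such vectors $y\in\Lambda$, as we now show.

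If $q\ne37$, then $\Delta-q$ is a square. So $P\cong\langle-1\rangle\oplus\langle q\rangle$ embeds primitively in $\langle-1\rangle^2\oplus\langle\Delta\rangle$, and we take for $y$ a complementary generator of even square. If $q=37$ we require $x\cdot y=0$, so that
\begin{equation}\label{37}
\Delta=-37y^2-x^2(h\cdot y)^2.
\end{equation}
This can be solved with $y^2$ even, since $-x^2,41,46,49$ are squares modulo $37$. In both cases $P'$ is admissible by Lemma \ref{recognize}, applied to $\langle-1\rangle^2$ or to $P$. If $h\cdot x$ is odd then $\Delta\equiv h\cdot y$ modulo $2$. So Lemma \ref{degree} applies with $\epsilon=1$ for $\Delta=41,49$, and with $\epsilon=7/8$ otherwise. Let $\Theta:=\sum_\Delta\epsilon\,\varphi_q(\Delta)$.
$$\begin{array}{ccc|c|ccc}
d&j&q&\Delta&R\ge&\Sigma\ge&\Theta\ge\\ \hline
12&1&25&41&10.4&7.2&4.7\\
13&2&30&66&9.7&10.2&16.4\\
14&1&29&54&9.6&6.5&7.2\\
16&3&41&66&8.8&12.5&2.94\\
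18&1&37&41,46,49&8.51&5.6&2.73\\
20&1&41&66&8.08&5.2&2.94
\end{array}$$
The determinants in (c) differ from those in (a) and (b), so all three contributions add. Put $\vartheta=\min\{\Theta,\Sigma-1\}$. Then $w+\mu\ge R+\Sigma\mu+\vartheta(12-w-\mu)$. As $\mu\ge0$, it follows that
\begin{equation}\label{test}
w\ge11+\frac{R+\vartheta-11}{1+\vartheta}.
\end{equation}
In every row the right hand side exceeds $11.005$: a contradiction.

\medskip\noindent\emph{Case (4): $d=22$.} We need one more kind of zeros. Let $P_0=\Z h+\Z z$ be primitive, with $z\in\Lambda$, $z^2=2$, $h\cdot z=12$. Then $P_0\cong\langle2\rangle\oplus\langle-28\rangle$. Let $\mu_0$ be the order of $F$ along $\D_{P_0}$. The roots orthogonal to $P_0$ give a divisor on $\D_{P_0}$ of degree at least
$$\tfrac38\varphi_{56}(112)+14\varphi_{56}(56)>6.92.$$
Consider the vectors $y$ with $z\cdot y=0$ and $(h\cdot y,y^2)=(1,-1)$ or $(13,-7)$. They form $56$ families with $\Delta=54$. The lattices $P_0+\Z y$ are distinct, because $\pm1,\pm13$ are distinct modulo $28$, and they are admissible by Lemma \ref{recognize}. Since $56\varphi_{56}(54)>12.43$, we obtain
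$$w+\mu_0\ge6.92+12.43(12-w-\mu_0),\qquad\text{hence}\qquad\mu_0>0.61.$$

Now we repeat Case (3) with the primitive lattices $P=\Z h+\Z x$ such that $(h\cdot x,x^2)=(9,1)$ or $(13,3)$, taking $\mu$ minimal among both kinds. They have $q=37$. For a vector $y$ with $\det(\Z h+\Z y)=-q'$ we have
$$44\Delta=37q'-b^2,\qquad b:=(h\cdot x)(h\cdot y)-44\,x\cdot y.$$
The following counts hold for both kinds of $P$.
\begin{itemize}
\item[$\circ$] The roots contribute $R>7.985$, with $\Delta=74,30,37,26$.
\item[$\circ$] The vectors $z$ above give two families, with $|b|=20,24$ and $\Delta=38,34$. They contribute at least $0.61\cdot\frac78(\varphi_{37}(38)+\varphi_{37}(34))>0.314$.
\item[$\circ$] The vectors $x'$ of the same kind as $x$ give $15$ families with $|b|=7$ and $12$ with $|b|=15$, all outside the class of $x$. Those of the other kind give $12$ and $15$ respectively. So we can take $\Sigma=27(\varphi_{37}(30)+\varphi_{37}(26))>4.6$.
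\item[$\circ$] Since $-1$ and $-3$ are squares modulo $37$, equation \eqref{37} again gives admissible lattices with $\Delta=41,46,49$. So $\Theta>2.734$.
\end{itemize}
Therefore \eqref{test} holds with $R$ replaced by $8.299$ and with $\vartheta=2.734$. It gives $w>11.008$. This contradiction completes the proof of Theorem \ref{uniruled}. \qed

\section{\small The Kodaira dimension of $\FN_g$}

Let $D_4\subset\Z^4$ be the lattice of the vectors with even coordinate sum. We consider the lattice of signature $(2,18)$
$$\Lambda':=U^2\oplus\mathbf N\oplus D_4(-1)^2.$$
Its discriminant form is the split form on $\mathbb F_2^{10}$. We define its roots as for $\Lambda$. There is a modular form $\Phi$ of weight $8$ for $O^+(\Lambda')$ whose divisor is the reduced union of the hyperplanes orthogonal to the roots. It is the Borcherds product of the vector valued lift of $\eta(\tau)^{-8}\eta(2\tau)^{-8}$, see \cite[Theorem 13.3]{B} and \cite{S}.

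The character of $\Phi$ is $\det$, because $O^+(\Lambda')$ is generated by the reflections in the roots. Indeed, by Kneser's theorem the roots of square $-2$ generate the subgroup acting trivially on the discriminant group, \cite{GHS1}. Those of square $-1$ induce all transvections of $O^+_{10}(\mathbb F_2)$, and these generate that group.

The vectors of square $2$ in $D_4$ and of square $1$ in $D_4^\vee$ form the root system $F_4$. For $v\in D_4$ let $t(v)$ be the number of positive roots of $F_4$ orthogonal to $v$. For $v=(v_1,v_2)\in D_4^2$ we put $t(v)=t(v_1)+t(v_2)$.

\begin{proposition}\label{criterion}
Let $d\ge5$ and let $v\in D_4^2$ have square $2d$. If $t(v)=3$, then $X$ has non negative Kodaira dimension. If $t(v)$ is $1$ or $2$, then $X$ is of general type.
\end{proposition}

\begin{proof}
We embed $\Lambda_h$ in $\Lambda'$ by sending $h'$ to $v$, and we call $K$ its orthogonal complement. The group $G$ fixes $h'/2d$ modulo $\Lambda_h$, so it extends to $\Lambda'$ by the identity on $K$. We divide $\Phi$ by the equations of the $t(v)$ root hyperplanes containing $\D_h$ and restrict. This gives a non zero modular form $\Phi_v$ for $G$, of weight $8+t(v)$ and character $\det$. It vanishes along all roots of $\Lambda$ orthogonal to $h$.

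The form $\Phi_v$ is a cusp form. In fact, at any $0$-dimensional cusp of $\D_h$ it is the restriction of a derivative of $\Phi$ of order $t(v)>0$ in the directions of $K$. A Fourier exponent of $\Phi$ has non negative square, and it contributes only if its component in $K\otimes\mathbb Q$ is not zero. Its other component then has positive square.

We now apply \cite[Theorem 1.1]{GHS}, as amended in \cite{Ma2}. A non zero cusp form of weight $11$ and character $\det$ gives a canonical form on $\tilde X$. A non zero cusp form of weight less than $11$ which vanishes on the ramification divisor of $\D_h\to X$ shows that $X$ is of general type, provided that there is no irregular cusp. So only the last two conditions have to be checked, for $t(v)\le2$.

At an irregular cusp there is an Eichler transvection $\varepsilon$ with $-\varepsilon\in G$. Then $\varepsilon-1$ acts as $-2$ on the class of $h'/2d$. Since $(\varepsilon-1)^3=0$ we get $2d\mid8$, which is excluded.

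The components of the ramification divisor are hyperplanes $r^\perp$ such that $G$ contains the reflection $s_r$ or its opposite, \cite{GHS}. In the first case $r$ is proportional to a root. In the second, let $P$ be the saturation of the span of $h$ and $r$ in $\Lambda^\vee$, and let $-q$ be its determinant. The lattice $\Lambda$ has an involution equal to $1$ on $P$ and to $-1$ on $P^\perp$, so $2P^\vee\subset P$. Hence $q\le4$ and $P$ is unimodular at the odd primes. By Lemma \ref{degree} the roots orthogonal to $P$ define a divisor on $\D_P$ of degree at least $\frac38\varphi_q(2q)>11$. A form of weight at most $10$ vanishing on this divisor is zero. So $\Phi_v$ vanishes on $\D_P=r^\perp$.
\end{proof}

It remains to find the vectors $v$.

\begin{lemma}\label{odd}
For every odd $n\ge47$ there is $v\in D_4$ with $v^2=2n$ and $t(v)\le1$.
\end{lemma}

\begin{proof}
There are $24\sigma_1(n)$ vectors of square $2n$. One with $t(v)\ge2$ lies in a plane orthogonal to a parabolic subsystem of rank two. There are $72$ such subsystems of type $A_1+A_1$, $32$ of type $A_2$ and $18$ of type $B_2$. On the corresponding planes the form $v^2/2$ is respectively $x^2+2y^2$, once or twice $x^2+xy+y^2$, and $x^2+y^2$. These represent $n$ at most $2\sigma_0(n)$, $6\sigma_0(n)$ and $4\sigma_0(n)$ times. The total is at most $24\cdot17\sigma_0(n)$.

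So it suffices to have $\sigma_1(n)/\sigma_0(n)>17$. This ratio is multiplicative. On prime powers $p^i$ it increases with $p$ and with $i$, and it equals $(p+1)/2$ for $i=1$. The inequality follows at once if $n$ is a prime power or has three distinct prime factors. If $n$ has two prime factors, the extreme cases are $51$, $55$ and $63$, where the ratio is $18$, $18$ and $52/3$.
\end{proof}

The following vectors have $t=1$. Each is preceded by half its square.
$$\begin{array}{lllll}
15:(5,2,1,0)&21:(6,2,1,1)&23:(6,3,1,0)&25:(5,4,3,0)&27:(7,2,1,0)\\
29:(6,3,3,2)&30:(7,3,1,1)&31:(7,3,2,0)&33:(7,4,1,0)&42:(8,4,2,0)
\end{array}$$
The sums of two of these numbers include $30,36,38,40,42,44,45,46,48$, the even integers from $50$ to $60$ and the odd integers from $51$ to $75$. Adding $15$ or $30$ to the integers of Lemma \ref{odd} gives all even $d\ge62$ and all odd $d\ge77$. For all these values of $d$ the variety $X$ is of general type, by Proposition \ref{criterion}.

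The following vectors have $t=2$:
$$9:(4,1,1,0)\qquad11:(4,2,1,1)\qquad18:(5,3,1,1)\qquad22:(6,2,2,0).$$
Pairing them with the previous ones gives $t(v)=3$ for
$$d=24,26,32,33,34,37,39,41,43,47,49.$$
Since $g=d+1$, this proves Theorem II. A variety of non negative Kodaira dimension is not uniruled. So, together with Theorem \ref{uniruled}, we obtain Theorem I.

\begin{theorem}
For $g\ne29,30,36$, the moduli space $\FN_g$ is uniruled if and only if $g\le24$ or $g\in\{26,28,32\}$.
\end{theorem}

\end{document}
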